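\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,mathtools,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\define}[1]{\textit{#1}}

\begin{document}

\title[Extraterrestrial groups and measured cuts]{A characterization of extraterrestrial groups\\ by measured cuts}
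\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extraterrestrial groups were introduced by Barbieri, Blot, Sablik and Salo as a geometric class of groups on which self-simulation fails. We show that a nonamenable exact group is extraterrestrial if and only if it admits a measured version of an amenable subgroup with multi-ended Schreier graph, and if and only if its first cohomology with coefficients in finitely additive measures is non-zero. For finitely presented exact groups, this identifies the class through uniformly finite homology in degrees zero and one. We also construct an extraterrestrial group in which no amenable subgroup has a multi-ended Schreier graph, which answers a question of those authors.
\medskip

\noindent
\emph{Keywords}: Symbolic dynamics, self-simulation, amenable actions, uniformly finite homology.

\noindent
\emph{MSC2020}: \textit{Primary:} 20F65. \textit{Secondary:} 37B10, 37A20, 20J06.
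\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subshift over a finitely generated group $\GG$ is sofic if it is a factor of a subshift defined by finitely many forbidden patterns. Since Hochman's simulation theorem~\cite{Hochman}, much work has gone into comparing sofic subshifts with those whose forbidden patterns are merely listed by an algorithm. Barbieri, Sablik and Salo~\cite{BSS} discovered that on some groups, such as $F_2\times F_2$, the two classes agree. Such groups are called \define{strongly self-simulable}. On the other hand, the classes differ on infinite amenable groups and on multi-ended groups~\cite{ABS,BBSS}.

Barbieri, Blot, Sablik and Salo~\cite{BBSS} found a common reason for these failures. An $(m,k,r)$-UFO in a Cayley graph consists of two finite sets $U$ and $O$, paired off at distance at most $k$, and a set $F$ with $|U|\geq m|F|$ whose removal leaves $U$ and $O$ at distance at least $r$. A group is \define{extraterrestrial} if for each $m$ some $k$ works for every $r$. They proved that this property is invariant under quasi-isometries and that it prevents strong self-simulability.

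The definition is tailored to a counting argument, and gives little indication of which groups satisfy it. The main source of examples in~\cite{BBSS} is an \define{amenable cut}, that is, an amenable subgroup whose Schreier graph has more than one end, and the authors ask whether every extraterrestrial group has one. Blot and Salo~\cite{BlotSalo} showed that this is the case for most graph products of infinite groups, including all right-angled Artin groups.

The purpose of this article is to determine what structure lies behind UFOs. The answer is that they do come from amenable cuts, provided that subgroups are replaced by measure-preserving actions.

A \define{measured cut} of $\GG$ is a measure-preserving action on a $\sigma$-finite measure space $(\Omega,\mu)$, together with a set $A\subset\Omega$ such that the function $g\mapsto\mu(A\sd gA)$ is finite and unbounded. It is \define{amenable} if the action is amenable in the sense of Zimmer. When $\Omega$ is a single orbit with the counting measure, this is exactly an amenable cut.

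Our main result also describes extraterrestrial groups through the module $\ell^\infty(\GG)^*$ of finitely additive signed measures on $\GG$. One implication requires $\GG$ to be exact. The class of exact groups contains all amenable, hyperbolic and linear groups, and is closed under subgroups, extensions and amalgamated products~\cite{BrownOzawa,GHW}.

\begin{thmx}\label{main:char}
Let $\GG$ be a finitely generated nonamenable group, and consider the following properties.
\begin{enumerate}
\item $\GG$ admits an amenable measured cut.
\item $\GG$ is extraterrestrial.
\item $H^1(\GG,\ell^\infty(\GG)^*)\neq 0$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\GG$ is exact, the three properties are equivalent.
\end{thmx}

Recall that $\GG$ is amenable precisely when $H^0(\GG,\ell^\infty(\GG)^*)\neq0$, and multi-ended precisely when $H^1(\GG,\R[\GG])\neq 0$. Condition (3) takes its coefficients from the first classical obstruction and its degree from the second.

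For finitely presented groups, the characterization can be stated in terms of a familiar quasi-isometry invariant. Block and Weinberger~\cite{BW} introduced uniformly finite homology and proved that $H_0^{\uf}(\GG;\R)\neq 0$ if and only if $\GG$ has F{\o}lner sets. For nonamenable groups, UFOs play the same role in degree one.

\begin{thmx}\label{main:uf}
An infinite, finitely presented and exact group $\GG$ is extraterrestrial if and only if $H_0^{\uf}(\GG;\R)\neq0$ or $H_1^{\uf}(\GG;\R)\neq0$.
\end{thmx}

In particular, a finitely presented exact group with $H_1^{\uf}(\GG;\R)\neq0$ carries an effective subshift which is not sofic. The closest earlier result that we know of is due to Bottinelli and Kaiser~\cite{BK}, who describe the vanishing of $H_1^{\uf}(\,\cdot\,;\Z)$ for transitive graphs through ends, large circuits and a higher-dimensional expansion condition. The point of Theorem~\ref{main:uf} is that, in the nonamenable case, non-vanishing is always witnessed by small separating sets.

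Next we show that the measure cannot be removed from Theorem~\ref{main:char}. This answers the question of~\cite{BBSS} mentioned above.

\begin{thmx}\label{main:example}
There is a finitely generated exact group $N\rtimes(F_2\times F_2)$, with $N$ abelian, which is extraterrestrial and admits no amenable cut.
\end{thmx}

The example comes from algebraic dynamics. The compact dual of $N$ has summable homoclinic points, and these produce a measured cut. An actual cut would need something like a finitely supported point, and the defining relations of $N$ do not allow one.

Measured cuts can be restricted and induced, which is not apparent for UFOs. The last section uses this flexibility to obtain new examples and permanence properties.

\begin{thmx}\label{main:applications}
Let $\GG$ be a finitely generated group.
\begin{itemize}
\item If $\GG$ acts on an $\R$-tree with amenable arc stabilizers and no global fixed point, then it is extraterrestrial (Proposition~\ref{prop:Rtree}).
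\item If $\GG$ is $L^1$-measure equivalent to an exact extraterrestrial group, then it is extraterrestrial (Proposition~\ref{prop:ME}).
\item If $\GG$ is exact and extraterrestrial, then each infinite finitely generated subgroup which is not extraterrestrial lies in a proper subgroup $L$ such that $L\cap gLg^{-1}$ is amenable for all $g\notin L$ (Proposition~\ref{prop:subgroups}).
\end{itemize}
\end{thmx}

Several of our tools are borrowed. Without the amenability condition, measured cuts appear in the work of Robertson and Steger on property (T)~\cite{RS}, and are closely related to measured walls and actions on $L^1$-spaces~\cite{CMV,CDH}. The passage from $L^1$-cohomology to coboundary inequalities in Section~\ref{sec:uf} is in the spirit of Bader and Sauer~\cite{BaderSauer}. Separation by sets of subexponential growth, a different notion of thin cut, is studied in~\cite{BGT}.

We stress that our results describe the obstruction. We do not address the other question of~\cite{BBSS}, which asks whether it is the only obstruction to strong self-simulability. We have also been unable to remove the exactness assumption.

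\begin{question}
Does either implication of Theorem~\ref{main:char} fail to be reversible for some non-exact group?
\end{question}

\section{Preliminaries}

Throughout, $\GG$ is a group with a finite symmetric generating set $S$. The Cayley graph $\Cay(\GG,S)$ has an edge between $x$ and $xs$ for $x\in\GG$ and $s\in S$, so left translations are graph automorphisms. We write $B_r$ for the ball of radius $r$ about the identity, $S^*$ for the set of words over $S$, and $\underline{w}$ for the element represented by $w\in S^*$. All functions are real valued.

\begin{definition}[\cite{BBSS}]
An \define{$(m,k,r)$-UFO} is a triple $(U,F,O)$ of disjoint finite subsets of $\GG$, with $U\neq\varnothing$, such that
\begin{enumerate}
\item $|U|\geq m|F|$;
\item some bijection $U\to O$ moves each point by a distance at most $k$;
\item each path of length less than $r$ from $U$ to $O$ meets $F$.
\end{enumerate}
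The group $\GG$ is \define{extraterrestrial} if for every $m$ there is $k$ such that $(m,k,r)$-UFOs exist for all $r$.
\end{definition}

The requirement $U\neq\varnothing$ is implicit in~\cite{BBSS}. We use three results from that paper: infinite amenable groups are extraterrestrial, groups with an amenable cut are extraterrestrial, and extraterrestrial groups are not strongly self-simulable.

\subsection{Amenable actions}

Let $\GG$ act measurably on a $\sigma$-finite measure space $(\Omega,\mu)$, preserving null sets. We call the action \define{amenable} if there are measurable maps $p_n\colon\Omega\times\GG\to[0,1]$ with $\sum_{y}p_n(\omega,y)=1$ such that
\begin{equation}\label{eq:reiter}
\lim_{n\to\infty}\sum_{y\in\GG}|p_n(g\omega,gy)-p_n(\omega,y)|=0\qquad\mbox{for all $g\in\GG$ and almost all $\omega\in\Omega$.}
\end{equation}
On standard spaces this is equivalent to Zimmer's definition, and also to the amenability of both the orbit equivalence relation and almost every stabilizer~\cite{AEG,ADR}. We only need this equivalence for $\R$-trees.

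The group $\GG$ is \define{exact} if its translation action on the Stone--\v{C}ech compactification $\beta\GG$ admits continuous maps $p_n$ for which the convergence in~\eqref{eq:reiter} is uniform on $\beta\GG$, see~\cite{Ozawa} and~\cite[Chapter 5]{BrownOzawa}.

\begin{lemma}\label{lem:restrict}
Suppose that $\GG$ acts amenably on $(\Omega,\mu)$ preserving $\mu$, and let $\HH\leqslant\GG$. Then the action of $\HH$ is amenable. If moreover $\HH$ preserves a set of finite positive measure up to null sets, then $\HH$ is amenable.
\end{lemma}

\begin{proof}
For the first claim, push each $p_n(\omega,\cdot)$ forward by a map $\GG\to\HH$ which commutes with left multiplication by $\HH$. For the second, average the resulting probability measures over the invariant set. By dominated convergence the averages are asymptotically invariant in $\ell^1(\HH)$.
\end{proof}

\subsection{Measured cuts}

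\begin{definition}
A \define{measured cut} of $\GG$ is a triple $(\Omega,\mu,A)$, where $(\Omega,\mu)$ is a $\sigma$-finite measure space with a measure-preserving $\GG$-action and $A\subset\Omega$ is a measurable set such that
\[ \mu(A\sd gA)<\infty\ \mbox{ for all } g\in\GG,\qquad\mbox{and}\qquad \sup_{g\in\GG}\mu(A\sd gA)=\infty. \]
It is \define{amenable} if the action is amenable.
\end{definition}

The function $g\mapsto\mu(A\sd gA)$ is symmetric and subadditive, so its finiteness may be checked on generators. Both conditions are preserved if $A$ is changed on a set of finite measure.

\begin{lemma}\label{lem:bounded}
Let a countable group $\HH$ act on $(\Omega,\mu)$ preserving $\mu$. If $\sup_{h\in\HH}\mu(A\sd hA)<\infty$, then there is a set $A'$, invariant up to null sets, with $\mu(A\sd A')<\infty$.
\end{lemma}

\begin{proof}
The orbit of $\one_A$ is bounded in the affine Hilbert space $\one_A+L^2(\mu)$, so its circumcenter $\xi$ is fixed. Take $A'=\{\xi>1/2\}$, and note that $|\xi-\one_A|\geq 1/2$ on $A\sd A'$.
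\end{proof}

\begin{example}\label{ex:discrete}
Let $\Omega=\GG/\HH$ with the counting measure. The Schreier graph of $\HH$ is isomorphic to the graph on $\Omega$ which joins $\omega$ to $s\omega$ for $s\in S$. It is multi-ended if and only if there is an infinite set $A\subset\Omega$, with infinite complement, such that $A\sd gA$ is finite for all $g$. By Lemma~\ref{lem:bounded}, this says that $(\Omega,\mu,A)$ is a measured cut. The action is amenable if and only if $\HH$ is amenable.
\end{example}

\subsection{Finitely additive measures}

We let $\GG$ act on functions on $\GG$ by $(g\varphi)(x)=\varphi(xg)$. Write $\M=\ell^\infty(\GG)^*$, with the action $\langle g\lambda,\varphi\rangle=\langle\lambda,g^{-1}\varphi\rangle$. This extends the action on $\ell^1(\GG)\subset\M$. A \define{cocycle} is a map $b\colon\GG\to\M$ with $b(gh)=b(g)+g\,b(h)$, and a \define{coboundary} is a map of the form $g\mapsto g\lambda-\lambda$. The quotient of the former by the latter is $H^1(\GG,\M)$.

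If $\GG$ is nonamenable, Reiter's criterion provides $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\|\lambda\|\leq\kappa\sum_{s\in S}\|s\lambda-\lambda\|
\end{equation}
for all $\lambda\in\ell^1(\GG)$. An operator which is bounded below has a surjective adjoint, and its double adjoint is bounded below with the same constant. Hence~\eqref{eq:gap} holds for all $\lambda\in\M$.

Finally, given a family $c=(c_s)_{s\in S}$ of elements of a $\GG$-module and a word $w=s_1\dots s_n$, we put
\[ c_w=c_{s_1}+s_1c_{s_2}+\dots+s_1\cdots s_{n-1}c_{s_n}. \]
Thus $c_{vw}=c_v+\underline{v}\,c_w$. When the $c_s$ are functions on $\GG$, we view $c_s(x)$ as a weight on the edge from $x$ to $xs$. Then $c_w(x)$ is the total weight of the path which starts at $x$ and reads $w$.

\section{Amenable measured cuts produce UFOs}

Let us first describe the idea. Each point of $\Omega$ sees the set $A$ along its orbit, and so determines a subset of $\GG$. We look at this subset through a window provided by amenability. On average, the number of boundary points in the window is a fixed constant, whereas the number of points that leave the subset upon multiplication by $g$ is $\mu(A\setminus gA)$, which is as large as we wish. The former points will make up $F$, and most of the latter will make up $U$.

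\begin{proposition}\label{prop:cut_to_UFO}
A finitely generated group which admits an amenable measured cut is extraterrestrial.
\end{proposition}

\begin{proof}
Let $(\Omega,\mu,A)$ be an amenable measured cut. For $Y\subset\Omega$ and $\omega\in\Omega$ write
\[ Y_\omega=\{x\in\GG : x^{-1}\omega\in Y\}. \]
Note that $xg\in A_\omega$ if and only if $x\in(gA)_\omega$. The set $D=\bigcup_{s\in S}(A\setminus sA)$ has finite measure, and $D_\omega$ consists of the points of $A_\omega$ which have a neighbor outside $A_\omega$.

Fix $m$. As $\mu(A\sd gA)=\mu(A\setminus gA)+\mu(A\setminus g^{-1}A)$ is unbounded, there is $g\in\GG$ for which the set $E=A\setminus(gA\cup D)$ satisfies
\[ m\,\mu(D)+1<\mu(E)<\infty. \]
Let $k$ be the word length of $g$. Now fix $r$. By~\eqref{eq:reiter} and dominated convergence, some $p=p_n$ satisfies
\begin{equation}\label{eq:small}
\sum_{h\in B_r}\int_E\sum_{y\in\GG}|p(\omega,y)-p(h^{-1}\omega,h^{-1}y)|\,d\mu(\omega)<1.
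\end{equation}
For $\omega\in\Omega$ and $t\in(0,1)$ define
\begin{align*}
T_{\omega,t}&=\{x\in\GG : p(x^{-1}\omega,x^{-1})>t\},\\
F_{\omega,t}&=D_\omega\cap T_{\omega,t},\\
U_{\omega,t}&=\{x\in E_\omega : xB_r\subset T_{\omega,t}\}.
\end{align*}
For any measurable set $Y$, invariance of $\mu$ gives
\begin{equation}\label{eq:transport}
\int_\Omega\int_0^1|Y_\omega\cap T_{\omega,t}|\,dt\,d\mu(\omega)=\sum_{x\in\GG}\int_\Omega\one_Y(x^{-1}\omega)\,p(x^{-1}\omega,x^{-1})\,d\mu(\omega)=\mu(Y).
\end{equation}
If $x\in(E_\omega\cap T_{\omega,t})\setminus U_{\omega,t}$, then for some $h\in B_r$ we have
\[ p(h^{-1}x^{-1}\omega,h^{-1}x^{-1})\leq t<p(x^{-1}\omega,x^{-1}). \]
By the same change of variables, the integral of the number of such $x$ is at most the left side of~\eqref{eq:small}. Applying~\eqref{eq:transport} to $E$ and to $D$ we get
\[ \mu(E)\geq\iint|U_{\omega,t}|\,dt\,d\mu>\mu(E)-1>m\,\mu(D)=m\iint|F_{\omega,t}|\,dt\,d\mu. \]
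So there is a pair $(\omega,t)$ such that $U=U_{\omega,t}$ and $F=F_{\omega,t}$ are finite and $|U|>m|F|$.

Put $O=Ug$. We have $U\subset A_\omega\setminus D_\omega$, $F\subset D_\omega\subset A_\omega$ and $O\cap A_\omega=\varnothing$, so the three sets are disjoint. The bijection $x\mapsto xg$ moves points by a distance $k$. A path of length less than $r$ from $U$ to $O$ stays in $T_{\omega,t}$ and leaves $A_\omega$, so it meets $D_\omega\cap T_{\omega,t}=F$. Therefore $(U,F,O)$ is an $(m,k,r)$-UFO.
\end{proof}

\section{UFOs produce measured cuts}

In this section we finish the proof of Theorem~\ref{main:char}. A UFO need not disconnect the Cayley graph, because $U$ and $O$ may be joined by long paths. However, it carries a function which passes from $0$ on $U$ to $1$ on $O$, and which varies very slowly except for jumps at $F$. If we keep only the jumps, we obtain weights on the edges whose sum along any short cycle is almost zero. These converge to a cocycle. We then represent the cocycle by the region under the graph of a function on $\beta\GG$.

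\subsection{From UFOs to a cocycle}

\begin{proposition}\label{prop:UFO_to_cocycle}
Let $\GG$ be nonamenable, let $\kappa$ be as in~\eqref{eq:gap}, and let $m>2\kappa|S|$. If for some $k$ there are $(m,k,r)$-UFOs for all $r$, then $H^1(\GG,\M)\neq0$.
\end{proposition}

\begin{proof}
For each $r>k$ choose an $(m,k,r)$-UFO $(U_r,F_r,O_r)$. Since $r>k$, the set $F_r$ is nonempty. After left translations we may assume that the sets $U_r\cup F_r\cup O_r$ are pairwise at distance greater than $k$.

For $x\notin F_r$, let $\delta_r(x)\in[0,\infty]$ be the distance from $x$ to $U_r$ in the graph obtained by removing $F_r$. Define $u_r(x)=\min(1,\delta_r(x)/r)$ for such $x$, and $u_r=0$ on $F_r$. Then $u_r=0$ on $U_r$, $u_r=1$ on $O_r$, and $u_r$ changes by at most $1/r$ along each edge which avoids $F_r$. For $s\in S$ put
\[ c^r_s(x)=\begin{cases} u_r(xs)-u_r(x) & \mbox{if $x\in F_r$ or $xs\in F_r$,}\\ 0&\mbox{otherwise.}\end{cases} \]
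We have $\|c^r_s\|_1\leq2|F_r|$. If $w$ is a word of length $n$, then
\begin{equation}\label{eq:path}
\bigl|c^r_w(x)-\bigl(u_r(x\underline{w})-u_r(x)\bigr)\bigr|\leq n/r\qquad\mbox{for all } x\in\GG.
\end{equation}
Moreover $c^r_w(x)=0$ unless the path which starts at $x$ and reads $w$ meets $F_r$, and this happens for at most $(n+1)|F_r|$ values of $x$. Consequently
\begin{equation}\label{eq:relator}
\|c^r_w\|_1\leq \frac{n(n+1)}{r}\,|F_r|\qquad\mbox{whenever } \underline{w}=1_{\GG}.
\end{equation}

Fix a non-principal ultrafilter on the integers $r>k$, and let $b_s\in\M$ be the weak$^*$ limit of $c^r_s/|F_r|$ along it. Then $b_w$ is the limit of $c^r_w/|F_r|$ for every word $w$, and by~\eqref{eq:relator} it vanishes when $\underline{w}=1_{\GG}$. If $\underline{w}=\underline{w}'$ and $v$ represents the inverse of this element, then $b_w=-\underline{w}\,b_v=b_{w'}$. Thus $b(\underline{w})=b_w$ defines a cocycle, and $\|b(s)\|\leq2$ for $s\in S$.

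It remains to see that $b$ is not a coboundary. For $g\in B_k$, let $U_{r,g}$ be the set of $x\in U_r$ which are sent to $xg$ by the bijection $U_r\to O_r$, and let $\varphi_g$ be the indicator function of $\bigcup_rU_{r,g}$. Choose a word $w$ of length at most $k$ which represents $g$. By~\eqref{eq:path} we have $c^r_w\geq1-k/r$ on $U_{r,g}$, while $c^r_w=0$ on $U_{r'}$ for $r'\neq r$. Summing over $g$ and using $|U_r|\geq m|F_r|$, we obtain in the limit
\[ \sum_{g\in B_k}\langle b(g),\varphi_g\rangle\geq m. \]
Suppose that $b(g)=g\lambda-\lambda$ for some $\lambda\in\M$ and all $g$. The function $g^{-1}\varphi_g$ is the indicator of $\bigcup_rU_{r,g}\,g$. Therefore, by~\eqref{eq:gap},
\[ m\leq\Bigl\langle\lambda,\sum_{g\in B_k}(g^{-1}\varphi_g-\varphi_g)\Bigr\rangle=\bigl\langle\lambda,\one_{\bigcup_rO_r}-\one_{\bigcup_rU_r}\bigr\rangle\leq\|\lambda\|\leq2\kappa|S|, \]
contrary to the choice of $m$.
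\end{proof}

\subsection{From a cocycle to a measured cut}

The following construction combines the Maharam extension with a skew product. Compare~\cite{CDH,MdlS}.

\begin{proposition}\label{prop:cocycle_to_cut}
If $H^1(\GG,\M)\neq0$, then $\GG$ admits a measured cut. If in addition $\GG$ is exact, then it admits an amenable measured cut.
\end{proposition}

\begin{proof}
Identify $\M$ with the space of signed Radon measures on $\beta\GG$. The action on $\M$ is then the push-forward under the action on $\beta\GG$ which extends $g\cdot x=xg^{-1}$. Inversion conjugates the latter to the action by left translations.

Let $b$ be a cocycle which is not a coboundary. Let $\nu$ be a sum of the measures $h|b(g)|$, for $g,h\in\GG$, with positive weights small enough to make $\nu$ finite. Then $\nu$ is quasi-invariant, and $b$ takes values in the invariant subspace $L^1(\nu)\subset\M$. By~\cite[Theorem A]{BGM}, a group of affine isometries of an $L^1$-space with a bounded orbit has a fixed point. The affine action $\lambda\mapsto g\lambda+b(g)$ has no fixed point, so $\|b(g)\|$ is unbounded.

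Choose Borel densities $\rho_g=d(g\nu)/d\nu>0$ and $\tau_g=d\,b(g)/d\nu$. On some invariant conull Borel set $Z\subset\beta\GG$ they satisfy
\[ \rho_{gh}(z)=\rho_g(z)\rho_h(g^{-1}z),\qquad \tau_{gh}(z)=\tau_g(z)+\rho_g(z)\tau_h(g^{-1}z) \]
for all $g,h\in\GG$. These identities say that the formula
\[ g(z,t)=\bigl(gz,\ \rho_g(gz)\,t+\tau_g(gz)\bigr) \]
defines an action on $\Omega=Z\times\R$. It preserves the product $\mu$ of $\nu$ and Lebesgue measure, since for every non-negative Borel function $\Phi$ we have
\[ \iint\Phi(g(z,t))\,dt\,d\nu(z)=\int\frac{1}{\rho_g(z)}\int\Phi(z,t)\,dt\,d(g\nu)(z)=\iint\Phi(z,t)\,dt\,d\nu(z). \]
Let $A=\{(z,t):t<0\}$. Then $gA=\{(z,t):t<\tau_g(z)\}$, and thus
\[ \mu(A\sd gA)=\int|\tau_g|\,d\nu=\|b(g)\|. \]
Hence $(\Omega,\mu,A)$ is a measured cut. If $\GG$ is exact, the maps $p_n$ on $\beta\GG$, composed with the equivariant projection $\Omega\to\beta\GG$, satisfy~\eqref{eq:reiter}.
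\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:char}]
The implications $(1)\Rightarrow(2)$ and $(2)\Rightarrow(3)$ follow from Propositions~\ref{prop:cut_to_UFO} and~\ref{prop:UFO_to_cocycle}. For exact groups, $(3)\Rightarrow(1)$ is Proposition~\ref{prop:cocycle_to_cut}.
\end{proof}

Proposition~\ref{prop:UFO_to_cocycle} uses only one value of $m$. So for exact groups the first quantifier in the definition of extraterrestrial groups can be dropped.

\begin{cor}
Let $\GG$ be exact and nonamenable. If there are $m>2\kappa|S|$ and $k$ such that $(m,k,r)$-UFOs exist for all $r$, then $\GG$ is extraterrestrial.
\end{cor}

\section{Uniformly finite homology}\label{sec:uf}

In this section $\GG=\langle S\mid R\rangle$ is finitely presented. As $S$ is symmetric, we may take $R\subset S^*$. For a Banach $\GG$-module $V$ consider
\[ V\xrightarrow{\ d_0\ }V^S\xrightarrow{\ d_1\ }V^R,\qquad (d_0v)_s=sv-v,\qquad (d_1c)_w=c_w, \]
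where the products carry the sum norm. Restricting cocycles to $S$ identifies $H^1(\GG,V)$ with $\ker d_1/\operatorname{im}d_0$.

For $V=\ell^1(\GG)$ this is the complex of summable cochains on the Cayley $2$-complex. Its dual is the complex of bounded chains
\[ \ell^\infty(\GG)^R\xrightarrow{\ \partial_2\ }\ell^\infty(\GG)^S\xrightarrow{\ \partial_1\ }\ell^\infty(\GG),\qquad(\partial_1z)(x)=\sum_{s\in S}\bigl(z_s(xs^{-1})-z_s(x)\bigr), \]
and its bidual is the complex for $V=\M$. The uniformly finite homology of a finitely generated group is its homology with coefficients in $\ell^\infty(\GG)$, see for instance~\cite{BlankDiana}. Thus $H_1^{\uf}(\GG;\R)=\ker\partial_1/\operatorname{im}\partial_2$.

\begin{proposition}\label{prop:uf}
For a finitely presented nonamenable group $\GG$, the following are equivalent.
\begin{enumerate}
\item $H^1(\GG,\M)=0$.
\item There is $K>0$ such that $\inf_{v\in\ell^1(\GG)}\|c-d_0v\|\leq K\|d_1c\|$ for all $c\in\ell^1(\GG)^S$.
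\item $H_1^{\uf}(\GG;\R)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose that (2) fails. By density of finitely supported functions, for each $n\geq1$ there is a finitely supported $c^n$ whose distance to $\operatorname{im}d_0$ is $1$, and such that $\|c^n\|\leq2$ and $\|d_1c^n\|\leq1/n$. The Hahn--Banach theorem gives $z^n\in\ell^\infty(\GG)^S$ with
\[ \|z^n\|_\infty=1,\qquad \partial_1z^n=0,\qquad\langle c^n,z^n\rangle=1. \]
Let $K_n$ be the union of the supports of the functions $c^n_s$. Put $\psi_n(x)=\max(0,1-d(x,K_n)/n)$ and $\zeta^n_s=\psi_nz^n_s$. Then $\langle c^n,\zeta^n\rangle=1$, and
\[ |(\partial_1\zeta^n)(x)|=\Bigl|\sum_{s\in S}\bigl(\psi_n(xs^{-1})-\psi_n(x)\bigr)z^n_s(xs^{-1})\Bigr|\leq\frac{|S|}{n}. \]
Left translations commute with all the maps involved, so we may assume that the $(n+1)$-neighborhoods of the sets $K_n$ are pairwise disjoint. Then $\eta^j=\sum_{n\geq j}\zeta^n$ is bounded, $\|\partial_1\eta^j\|_\infty\leq|S|/j$, and $\langle c^n,\eta^j\rangle=1$ for all $n\geq j$.

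Let $b\in\M^S$ be a weak$^*$ cluster point of $(c^n)$. Then $d_1b=0$, and $\langle b,\eta^j\rangle=1$ for all $j$. If $b=d_0\lambda$, we would get $1=\langle\lambda,\partial_1\eta^j\rangle\leq\|\lambda\|\,|S|/j$ for all $j$, which is absurd. So (1) fails.

$(2)\Rightarrow(3)$. Let $z\in\ker\partial_1$. As $z$ annihilates $\operatorname{im}d_0$, we have $|\langle c,z\rangle|\leq K\|z\|_\infty\|d_1c\|$ for all $c\in\ell^1(\GG)^S$. Therefore $d_1c\mapsto\langle c,z\rangle$ is a well-defined bounded functional on $\operatorname{im}d_1$. Any bounded extension $y\in\ell^\infty(\GG)^R$ of it satisfies $\partial_2y=z$.

$(3)\Rightarrow(1)$. Let $b\in\M^S$ with $d_1b=0$. Then $b$ vanishes on $\operatorname{im}\partial_2=\ker\partial_1$. By~\eqref{eq:gap} the map $\partial_1$ is onto, so the open mapping theorem gives $\lambda\in\M$ with $b=\lambda\circ\partial_1=d_0\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:uf}]
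By~\cite[Theorem 3.1]{BW}, we have $H_0^{\uf}(\GG;\R)\neq0$ if and only if $\GG$ is amenable. If $\GG$ is amenable, then it is extraterrestrial because it is infinite, and both sides of the equivalence hold. Otherwise, apply Theorem~\ref{main:char} and Proposition~\ref{prop:uf}.
\end{proof}

\section{An extraterrestrial group without amenable cuts}

In this section we prove Theorem~\ref{main:example}. Let $Q$ be a finitely generated group with two elements $s,t$ which freely generate a subgroup $P$, and write $\Lambda=\{s,s^{-1},t,t^{-1}\}$. Let $N$ be the abelian group with generators $a_q$, for $q\in Q$, and relations
\begin{equation}\label{eq:N}
5a_q=\sum_{x\in\Lambda}a_{qx}\qquad(q\in Q).
\end{equation}
The group $Q$ acts on $N$ by $q'\cdot a_q=a_{q'q}$. We set $\GG=N\rtimes Q$. It is generated by $Q$ and $a_1$, so it is finitely generated.

\subsection{A measured cut from a homoclinic point}

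Let $\theta=(5-\sqrt{13})/6$. Then $3\theta^2-5\theta+1=0$ and $0<\theta<1/4$. Put $\alpha=1/(5-4\theta)$, so that $0<\alpha<1/4$. Define $f\colon Q\to\R$ by $f(q)=\alpha\theta^{|q|}$ for $q\in P$, where $|q|$ is the word length with respect to $\Lambda$, and $f(q)=0$ for $q\notin P$. As $3\theta<1$, the function $f$ is summable. By the choice of $\theta$ and $\alpha$,
\[ 5f(q)-\sum_{x\in\Lambda}f(qx)=\begin{cases}1&\mbox{if } q=1,\\0&\mbox{otherwise.}\end{cases} \]
Hence there is a homomorphism $\chi\colon N\to\R/\Z$ with $\chi(a_q)=f(q)\bmod1$. This is the fundamental homoclinic point of the dual action, constructed as in Lind and Schmidt~\cite{LS}.

\begin{proposition}\label{prop:example_ET}
The group $\GG$ is extraterrestrial.
\end{proposition}

\begin{proof}
Let $\Omega=Q\times\R/\Z$, with the product $\mu$ of counting measure and Lebesgue measure. For $q\in Q$ and $n\in N$ put
\[ q(o,\xi)=(qo,\xi),\qquad n(o,\xi)=\bigl(o,\ \xi+\chi(o^{-1}\cdot n)\bigr). \]
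The element $qnq^{-1}$ acts as $q\cdot n$ does, so this is a measure-preserving action of $\GG$.

Let $(K_j)$ be a F{\o}lner sequence of $N$, and let $p_j((o,\xi),\cdot)$ be the uniform measure on $oK_j\subset\GG$. The sum in~\eqref{eq:reiter} is zero for $g\in Q$. It tends to zero for $g\in N$, because $goK_j=o(o^{-1}go)K_j$. Since these elements generate $\GG$, the action is amenable.

Let $A=Q\times[0,1/2)$, which is $Q$-invariant. Writing $|\xi|$ for the distance from $\xi$ to $0$ in $\R/\Z$, we have
\[ \mu(A\sd nA)=2\sum_{o\in Q}|\chi(o^{-1}\cdot n)|\qquad(n\in N). \]
For $n=a_1$ this is finite, because $f$ is summable. So $\mu(A\sd gA)$ is finite for all $g\in\GG$.

Given $j$, choose $q_1,\dots,q_j\in Q$ so far apart that $\sum_{l\neq i}f(q_i^{-1}q_l)<1/4$ for each $i$, and let $n=a_{q_1}+\dots+a_{q_j}$. Each $\chi(q_i^{-1}\cdot n)$ is represented by a number in $[\alpha,1/2]$, hence $\mu(A\sd nA)\geq2j\alpha$. Thus $(\Omega,\mu,A)$ is an amenable measured cut, and Proposition~\ref{prop:cut_to_UFO} applies.
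\end{proof}

\subsection{Absence of amenable cuts}

We need a simple fact about actions of free groups.

\begin{lemma}\label{lem:unique}
Let $P$ act on a set $\mathcal{Y}$ with amenable stabilizers, and let $\mathcal{D}\subset\mathcal{Y}$ be finite and nonempty. There is $Y\in\mathcal{Y}\setminus\mathcal{D}$ such that $x^{-1}Y\in\mathcal{D}$ for exactly one $x\in\Lambda$.
\end{lemma}

\begin{proof}
Consider the Schreier graph of an orbit which meets $\mathcal{D}$. Amenable subgroups of $P$ are trivial or cyclic, so this $4$-regular graph is either a tree or a single cycle, possibly a loop, with trees attached. Let $C$ be the cycle, or any vertex in the first case. Among the points of $\mathcal{D}$ in this orbit, let $Y_0$ be one at maximal distance from $C$. At least two edges at $Y_0$ lead away from $C$. Let $Y$ be the other end of one of them. Then $Y\notin\mathcal{D}$. One of the four edges at $Y$ leads to $Y_0$, and the other three lead further away from $C$, hence outside $\mathcal{D}$.
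\end{proof}

\begin{proposition}\label{prop:example_nocut}
If $Q$ admits no amenable cut, then neither does $\GG$.
\end{proposition}

\begin{proof}
Let $\HH\leqslant\GG$ be amenable, let $X=\GG/\HH$, and let $A\subset X$ be such that $A\sd gA$ is finite for all $g\in\GG$. By Example~\ref{ex:discrete}, we must show that $A$ is finite or cofinite.

First consider the action of $Q$. As $Q$ is finitely generated, all but finitely many $Q$-orbits are contained in $A$ or in its complement. Each remaining orbit is the coset space of an amenable subgroup of $Q$, so by hypothesis it meets $A$ in a finite or cofinite subset of itself. After changing $A$ on a finite set, we may therefore assume that $A$ is $Q$-invariant.

Let $E=A\sd a_1A$, which is finite. Since $a_q=qa_1q^{-1}$, we have $A\sd a_qA=qE$ for all $q\in Q$. Let $\mathcal{Y}$ be the set of $N$-orbits in $X$. The group $Q$ acts on $\mathcal{Y}$, and the stabilizers are conjugates of the image of $\HH$ in $Q$, so they are amenable. Let $\mathcal{D}\subset\mathcal{Y}$ be the finite set of orbits which meet $E$. For $Y\in\mathcal{Y}$ and $q\in Q$,
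\[ a_q(A\cap Y)=A\cap Y\iff qE\cap Y=\varnothing\iff q^{-1}Y\notin\mathcal{D}. \]

Suppose that $\mathcal{D}\neq\varnothing$, and take $Y$ as in Lemma~\ref{lem:unique}. The stabilizer of the set $A\cap Y$ in $N$ is a subgroup which contains $a_1$, and contains $a_x$ for exactly three of the four $x\in\Lambda$. This contradicts relation~\eqref{eq:N} for $q=1$. Hence $E=\varnothing$, so $A$ is $\GG$-invariant, and $A$ is either empty or all of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:example}]
Take $Q=F_2\times F_2$. This group is strongly self-simulable~\cite{BSS}, so it is not extraterrestrial and admits no amenable cut. By Propositions~\ref{prop:example_ET} and~\ref{prop:example_nocut}, the group $N\rtimes Q$ is extraterrestrial and admits no amenable cut. It is exact, being an extension of exact groups.
\end{proof}

\section{Examples and permanence properties}

We finish by proving the three parts of Theorem~\ref{main:applications}.

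\subsection{Actions on real trees}

Actions on simplicial trees with amenable edge stabilizers are treated in~\cite[Section 5]{BBSS}. On an $\R$-tree, counting edges is replaced by measuring length. Actions are by isometries, and an arc stabilizer is the pointwise stabilizer of a non-degenerate arc.

\begin{proposition}\label{prop:Rtree}
A finitely generated group which acts on an $\R$-tree with amenable arc stabilizers and no global fixed point is extraterrestrial.
\end{proposition}

\begin{proof}
Since $\GG$ is finitely generated and fixes no point, its orbits are unbounded~\cite{CM}. Enumerate an orbit as $x_0,x_1,\dots$, let $T_n$ be the convex hull of $\{x_0,\dots,x_n\}$, and replace the tree by $T=\bigcup_nT_n$. Each $I_n=T_n\setminus T_{n-1}$ is empty or a half-open arc. Identify these arcs isometrically with disjoint intervals of $\R$. Then each element of $\GG$ acts on each $I_n$ as a piecewise isometry with finitely many pieces.

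The set of points of $I_n$ fixed by a given $g\in\GG$ is an interval, possibly empty or degenerate. Remove from $T$ the orbits of the endpoints of all these intervals, including those with $g=1_{\GG}$. This is a countable set, and there are exactly two directions at each remaining point. Let $\Omega$ be the set of pairs formed by a remaining point and a direction at it. We view $\Omega$ as a subset of $\R\times\{\pm1\}$, with the invariant measure $\mu$ given by length.

The orbit equivalence relation on $\Omega$ is contained in that of a countable group of isometries of $\R$, acting on $\R\times\{\pm1\}$. That group is metabelian, so the relation is amenable. An element which fixes a remaining point $x\in I_n$ fixes a neighborhood of $x$ in $I_n$. Hence every finitely generated subgroup of the stabilizer of $x$ fixes an arc, and so this stabilizer is amenable. It follows that the action on $\Omega$ is amenable.

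Let $A\subset\Omega$ consist of the directions which point towards $x_0$. Then $\mu(A\sd gA)=2d(x_0,gx_0)$, which is finite and unbounded. We conclude by Proposition~\ref{prop:cut_to_UFO}.
\end{proof}

For instance, this applies to Minasyan's group~\cite{Minasyan}, which acts on an $\R$-tree with finite arc stabilizers and no fixed point, although it does not split over any subgroup.

\subsection{Integrable measure equivalence}

A \define{coupling} of finitely generated groups $\GG$ and $\HH$ is a standard $\sigma$-finite measure space $(\Sigma,\eta)$ with commuting, free, measure-preserving actions of both groups, such that $\GG$ has a fundamental domain $Y$ and $\HH$ has a fundamental domain $X$, both of finite positive measure. For $g\in\GG$ and $x\in X$, let $c(g,x)$ be the element of $\HH$ such that $g\ast x=c(g,x)gx$ lies in $X$. Then $\ast$ is a measure-preserving action of $\GG$ on $X$, and $c$ is a cocycle over it. The groups are \define{$L^1$-measure equivalent}~\cite{BFS} if these data can be chosen so that the word length of $c(g,x)$ is integrable over $X$ for each $g$, and likewise with the roles of the groups exchanged.

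\begin{proposition}\label{prop:ME}
If $\GG$ is $L^1$-measure equivalent to an exact extraterrestrial group $\HH$, then $\GG$ is extraterrestrial.
\end{proposition}

\begin{proof}
Extraterrestrial groups are infinite, and being infinite and amenable is preserved by measure equivalence. So we may assume that $\HH$ is nonamenable. By Theorem~\ref{main:char} it has an amenable measured cut $(\Omega,\mu,A)$. We use the usual induced action
\[ g(x,\omega)=(g\ast x,\ c(g,x)\omega) \]
of $\GG$ on $X\times\Omega$, with the set $\widehat{A}=X\times A$. By Proposition~\ref{prop:cut_to_UFO}, it suffices to check that this is an amenable measured cut.

Let the maps $p_n$ satisfy~\eqref{eq:reiter} for $\HH$. For $y\in\GG$ define
\[ \widehat{p}_n((x,\omega),y)=\sum_{h\in\HH,\ h^{-1}x\in yY}p_n(\omega,h). \]
Writing $c=c(g,x)$, the value $\widehat{p}_n(g(x,\omega),gy)$ is the sum of $p_n(c\omega,ch)$ over the same set of $h$. So the maps $\widehat{p}_n$ satisfy~\eqref{eq:reiter} for $\GG$.

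The measure of $\widehat{A}\sd g\widehat{A}$ equals $\int_X\mu(A\sd c(g,x)A)\,d\eta(x)$. This is finite, since $\mu(A\sd hA)$ is at most a constant times the word length of $h$.

Suppose that it is bounded in $g$. Lemma~\ref{lem:bounded} gives an invariant set whose slices $A_x\subset\Omega$ satisfy $\mu(A_x\sd A)<\infty$ and $A_{g\ast x}=c(g,x)A_x$ up to null sets, for almost all $x$. Define $\Phi(hx)=hA_x$ for $h\in\HH$ and $x\in X$. This map on $\Sigma$ is $\HH$-equivariant and $\GG$-invariant. It therefore descends to $\GG\backslash\Sigma$, which carries a finite $\HH$-invariant measure. Choose $K$ such that the set $W$ of points $\sigma\in\GG\backslash\Sigma$ with $\mu(\Phi(\sigma)\sd A)\leq K$ has more than half of the total measure. For each $h\in\HH$ we can pick a typical $\sigma\in W\cap h^{-1}W$, and then
\[ \mu(A\sd hA)\leq\mu(A\sd\Phi(h\sigma))+\mu(h\Phi(\sigma)\sd hA)\leq2K. \]
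This is impossible, as $(\Omega,\mu,A)$ is a measured cut.
\end{proof}

\subsection{Subgroups}

The last argument is modeled on one of Peterson and Thom for $\ell^2$-cocycles~\cite{PT}.

\begin{proposition}\label{prop:subgroups}
Let $\GG$ be exact and extraterrestrial, and let $\HH\leqslant\GG$ be an infinite finitely generated subgroup which is not extraterrestrial. Then $\HH$ lies in a proper subgroup $L$ of $\GG$ such that $L\cap gLg^{-1}$ is amenable for all $g\notin L$.
\end{proposition}

\begin{proof}
The group $\HH$ is nonamenable, hence so is $\GG$, and Theorem~\ref{main:char} provides an amenable measured cut $(\Omega,\mu,A)$ of $\GG$. By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:cut_to_UFO}, the function $h\mapsto\mu(A\sd hA)$ is bounded on $\HH$. By Lemma~\ref{lem:bounded} we may assume that it vanishes on $\HH$. Let $L=\{g\in\GG:\mu(A\sd gA)=0\}$, a proper subgroup which contains $\HH$. If $g\notin L$, then $A\sd gA$ has finite positive measure and is preserved by $L\cap gLg^{-1}$ up to null sets. So this group is amenable by Lemma~\ref{lem:restrict}.
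\end{proof}

It is asked in~\cite{BSS,BlotSalo} whether self-simulability of a direct product with an amenable group passes to the other factor. For exact groups we can answer the corresponding question about UFOs.

\begin{cor}
Let $\HH$ be an infinite, finitely generated, exact group and let $\Delta$ be a finitely generated amenable group. Then $\HH\times\Delta$ is extraterrestrial if and only if $\HH$ is extraterrestrial.
\end{cor}

\begin{proof}
Extensions of extraterrestrial groups with amenable kernel are extraterrestrial by~\cite[Section 5]{BBSS}. Conversely, suppose that $\HH$ is not extraterrestrial. It is then a nonamenable normal subgroup of the exact group $\HH\times\Delta$, so $L\cap gLg^{-1}$ is nonamenable for every subgroup $L\geqslant\HH$ and every $g$. By Proposition~\ref{prop:subgroups}, the product is not extraterrestrial.
\end{proof}

\end{document}
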